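\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\rv{{\bf r}}
\def\tr{\operatorname{tr}}
\def\Ecl{E_{\rm cl}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Density functionals with kinetic correlation for condensed, fermionized and crystalline dipolar and ionic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kohn-Sham strictly-correlated-particles (KS-SCP) approximation to an increasing sequence of convex density functionals. Each is a rigorous lower bound to the exact functional and needs no input from the homogeneous gas. Already the second level gives the exact first-order energy at weak coupling, the exact energy and density of the harmonically trapped Tonks-Girardeau gas, and the exact zero-point energy and density peaks of trapped dipolar and ionic chains. We prove that KS-SCP misses all three. For bosons, the error at level $k$ is $O(\lambda^k)$ at weak coupling $\lambda$, and $O(\hbar^{(k+1)/2})$ for nondegenerate pinned crystals determined by $k$ of their sites. In one dimension, the three exact limits follow from one convex minimization over a function of three variables, for any particle number.
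\end{abstract}
\maketitle

\noindent{\it Introduction -- }Trapped gases with long-range repulsion are a demanding test for density functional theory. As the dipole moment grows, a quasi-one-dimensional (Q1D) Bose gas passes from a condensate to a fermionized Tonks-Girardeau (TG) gas and then to a crystal \cite{Deu,Gir}. Malet {\it et al.} \cite{Mal} proposed to cover this range by adding the strictly-correlated-particles (SCP) interaction energy \cite{Sei,OT} to the Kohn-Sham (KS) kinetic energy. Their KS-SCP scheme requires no uniform-gas data, bounds the energy from below \cite{Wire}, and is correct to leading order at zero and infinite coupling. It omits kinetic correlation, however, and they traced its poor description of fermionization to this omission.

Much has since been learned about the strong-coupling limit at {\it fixed} density. The SCP limit is rigorously established \cite{Semi}. The zero-point correction of Ref.~\cite{ZPE} has been proved, under regularity assumptions, as an asymptotic lower bound in general and as an equality for two particles on a line \cite{CDS}. But the density of a trapped crystal varies on the scale of the zero-point motion itself, so these expansions do not control a self-consistent calculation. Indeed, self-consistent energies obtained with the zero-point functional, or with an interpolation built on it, overshoot at strong coupling \cite{Gro}. Other approaches to kinetic correlation use entropic regularization \cite{Ent} or Weizs\"acker bounds for few-particle densities \cite{Aye}. To our knowledge, none of these has been shown to give the exact self-consistent density of either the TG gas or the crystal.

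In this Letter we construct functionals that give both, for every particle number, and that improve the order of the KS-SCP error at weak and at strong coupling. We also solve KS-SCP asymptotically in Q1D. Its TG energy is too small by a factor $N$, and its crystal peaks remain too wide however strong the interaction. Our starting inequality is the one behind Barta's local-energy bound \cite{Bar}, which Mouchet applied to many-body trial functions \cite{Mou}. The reduction to three-particle distributions follows an idea used for the classical SCP problem \cite{Rel}. All results are analytical, and the longer proofs are in the Appendices.

\vspace{0.3cm}
\noindent{\it Formalism -- }Take $N\ge2$ spinless bosons or fermions of unit mass in $D$ dimensions, with $R=(\rv_1,\dots,\rv_N)$ and
\be
H=-\frac{\hbar^2}{2}\nabla^2+U(R),\qquad U=\sum_i v(\rv_i)+\lambda W,\qquad W=\sum_{i<j}w(\rv_i-\rv_j).
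\ee
The trap $v$ is continuous and grows at least quadratically. The interaction $w\ge0$ is even and lower semicontinuous, and it may be anisotropic. We write $E$ for the ground-state energy and $F[n]$ for the exact constrained-search functional. The letter $P$ denotes a symmetric probability distribution of $R$ with finite second moments. In all limits $N$ is fixed, and the constants $c,C>0$ may depend on it. The KS-SCP functional is
\be
F_1[n]=T_s[n]+\lambda V^{\rm SCP}_w[n],\qquad V^{\rm SCP}_w[n]=\inf_{P\to n}\av{W}_P ,
\ee
where $T_s$ is the ensemble KS kinetic energy for the given statistics.

In $F_1$ the correlations of $P$ cost no kinetic energy. To restore this cost, let $b=(b_1,\dots,b_N)$ be a real vector field, which we call a {\it drift}. Expanding $\int|\hbar\nabla\Psi+b\Psi|^2\ge0$ and integrating by parts gives
\be
\frac{\hbar^2}{2}\int|\nabla\Psi|^2\ \ge\ \frac12\av{\hbar\nabla\!\cdot b-|b|^2}_{|\Psi|^2}.
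\label{square}
\ee
A drift has {\it level} $k$ if each $b_i$ is a finite sum of terms that depend on $\rv_i$ and on at most $k-1$ other positions. The terms are $C^1$ with bounded derivatives. We do not require $b$ to be a gradient, and this freedom is what will fix the densities. Define
\be
T_k[P]=\sup_{b\ {\rm of\ level}\ k}\ \frac12\av{\hbar\nabla\!\cdot b-|b|^2}_P .
\label{Tk}
\ee
For a finite basis of drifts $g_\alpha$, the supremum is $\frac{\hbar^2}{8}\sum\av{\nabla\!\cdot g_\alpha}(\Gamma^{-1})_{\alpha\beta}\av{\nabla\!\cdot g_\beta}$ with $\Gamma_{\alpha\beta}=\av{g_\alpha\cdot g_\beta}$, as in score matching \cite{Hyv}. For unrestricted drifts it is $\frac{\hbar^2}{2}\int|\nabla\sqrt P|^2$, by the standard variational formula for the Fisher information. The same formula shows that $T_1=\frac{\hbar^2}{2}\int|\nabla\sqrt n|^2$, which is the bosonic $T_s$. Allowing only one fixed set of $k$ particles in each $b_i$ gives Weizs\"acker bounds of the type in Ref.~\cite{Aye}.

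Drifts do not see the sign of $\Psi$, so for fermions we use one more bound. Let $u$ be a confining potential, with non-interacting ground-state energy $E^0_u$ and gap $\Delta_u$ to the next level. Let $\delta_u\in[0,1]$ be the total-variation distance from the pair marginal of $P$ to the set of pair marginals of ground-state ensembles of $u$. Put
\be
T_x[P]=\sup_u\Big\{E^0_u-\int u\,n+\Delta_u\delta_u^2\Big\}.
\label{Tx}
\ee
If $\Psi$ has weight $t$ outside the ground-state space, its non-interacting energy is at least $E^0_u+\Delta_ut$. Its trace distance to that space is $\sqrt t\ge\delta_u$. Hence $T_x[|\Psi|^2]$ is also a lower bound to the kinetic energy.

For $2\le k\le N$ we set $K_k=T_k$ for bosons and $K_k=\max\{T_k,T_s,T_x\}$ for fermions, and define
\be
F_k[n]=\inf_{P\to n}\big\{K_k[P]+\lambda\av{W}_P\big\}.
\label{Fk}
\ee
Since $K_k\ge T_s$ increases with $k$, and $P=|\Psi|^2$ is admissible,
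\be
F_1\le F_2\le\dots\le F_N\le F ,
\ee
with $F_N=F$ for bosons. Each $K_k$ is convex in $P$, so each $F_k$ is convex in $n$. The corresponding Hartree-exchange-correlation functional is $F_k-T_s$. We call $E_k=\inf_n\{F_k[n]+\int vn\}$ the self-consistent energy and a minimizer $n_k$ a self-consistent density. Our proofs cover approximate minimizers as well, so existence and uniqueness play no role. Every drift of level $k$ gives the bound
\be
E_k\ge\inf_R e_b(R),\qquad e_b=U+\tfrac12\big(\hbar\nabla\!\cdot b-|b|^2\big).
\label{local}
\ee
The function $e_b$ is concave in $b$. For $b=\nabla S$ it is the local energy of $e^{-S/\hbar}$.

In one dimension the $N$-body distribution can be eliminated. At level 2 every term in Eq.~\eqref{Fk} involves at most three particles. For $N\ge3$ we may therefore replace $P$ by a symmetric probability distribution $p(x_1,x_2,x_3)$, inserted term by term. We do not ask that $p$ come from any $P$. With $x_{ij}=x_i-x_j$, we require only that
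\be
\Big\langle\sum_{i<j}\tilde w(|x_{ij}|)\Big\rangle_p\ \ge\ V^{\rm SCP}_{\tilde w}[n]
\quad\text{for all convex nonincreasing }\tilde w\ge0 .
\label{closure}
\ee
We call the resulting functional $F_*$, and its energy and density $E_*$ and $n_*$. Then $F_*\le F_2$ always, and $F_1\le F_*$ if $w$ is convex and decreasing in $|x|$.

The constraints \eqref{closure} are convex and explicit. For all such $\tilde w$, the SCP minimum is attained by placing the particles at the co-motion functions $f_i(x)$, defined by $\int_x^{f_i(x)}n=i-1\pmod N$ \cite{Sei,CDD}. It is therefore enough to impose Eq.~\eqref{closure} for $\tilde w=(t-|x|)_+$, $t>0$. On a grid of $m$ points, $F_*$ has $O(m^3)$ unknowns, and $N$ enters only as a parameter.

\vspace{0.3cm}
\noindent{\it Applications to trapped dipolar and ionic gases -- }We follow the gas through its three regimes. For dipoles $d$ perpendicular to a Q1D trap of width $l_\perp$, the effective interaction \cite{Deu} can be written as
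\be
w(x)=\frac{d^2}{2}\int_0^\infty t^2e^{-t^2l_\perp^2/2-t|x|}\,dt .
\label{wdip}
\ee
The ionic interaction has the same form without the factor $t^2$. Both are decreasing and strictly convex in $|x|$.

We begin with {\it weak coupling}, $0\le\lambda\le1$, in a harmonic trap with $\hbar=1$. Let $w\in L^s+L^\infty$ for some $s>D$. This includes the Q1D and quasi-two-dimensional (Q2D) effective interactions, which are at worst logarithmically singular. Then
\be
0\le E-E_k\le C\lambda^k\quad\text{(bosons)},\qquad
0\le E-E_2\le C\lambda^2\quad\text{(fermions, $w$ bounded)},
\label{weak}
\ee
and $E_*$ obeys the same bounds as $E_2$. In contrast, the KS-SCP energy shift is at most $\lambda V^{\rm SCP}_w[n^0]$, where $n^0$ is the non-interacting density. It falls short at first order unless the non-interacting state already minimizes the interaction at that density.

To prove the bosonic bound, let $e^{-S_0}$ be the Gaussian ground state at $\lambda=0$, with averages $\av{\cdot}_0$, and put $L=\frac12\nabla^2-\nabla S_0\cdot\nabla$. By Mehler's formula, $e^{tL}f$ is a Gaussian convolution of $f$ evaluated at an exponentially contracted point. It depends on the same particles as $f$, and differentiating the Gaussian gives
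\be
\|\nabla e^{tL}f\|_\infty\le C(1+t^{-1/2})e^{-ct}\|f\|_\infty .
\label{mehler}
\ee
Second derivatives obey the same bound with $\|\nabla f\|_\infty$ on the right. For bounded Lipschitz $f$, the function $Jf=\int_0^\infty(e^{tL}f-\av f_0)\,dt$ thus has bounded continuous first and second derivatives, and $LJf=\av f_0-f$. Define recursively
\be
W_1=W,\qquad S_m=JW_m,\qquad W_m=-\frac12\sum_{j=1}^{m-1}\nabla S_j\cdot\nabla S_{m-j}\quad(m\ge2).
\ee
Two terms contribute to $\nabla S_j\cdot\nabla S_{m-j}$ only if they share a particle. By induction, $S_m$ is a sum of terms with at most $m+1$ particles. Hence the gradient of $S=\sum_{m=0}^{k-1}\lambda^mS_m$ has level $k$, and
\be
e_{\nabla S}=E^0_v+\lambda W+L(S-S_0)-\tfrac12|\nabla(S-S_0)|^2
=E^0_v+\sum_{m=1}^{k-1}\lambda^m\av{W_m}_0+O(\lambda^k)
\ee
uniformly in $R$. Since $\inf e_{\nabla S}\le E_k\le E\le\sup e_{\nabla S}$, the claim follows for bounded Lipschitz $w$. At $k=2$ the remainder is a sum of bounded terms with at most three particles, so the bound holds for $E_*$ too.

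A general $w$ is an increasing limit of bounded Lipschitz interactions. Their exact energies converge to $E$, and their approximate energies lie below those of $w$. By H\"older's inequality in the relative coordinate, Eq.~\eqref{mehler} holds for a pair function with its $L^s$ norm and the integrable power $t^{-1/2-D/2s}$. The norms $\|\nabla S_m\|_\infty$, and hence $C$, therefore stay bounded in the limit.

For fermions, take $u=v$ in Eq.~\eqref{Tx}, and let $\overline W$ be the least value of $\av W$ among non-interacting ground states. Every $P$ or $p$ has energy at least
\be
E^0_v+\Delta_v\delta_v^2+\lambda(\overline W-C\delta_v)\ \ge\ E^0_v+\lambda\overline W-C^2\lambda^2/4\Delta_v .
\ee
Since $E\le E^0_v+\lambda\overline W$, this completes the proof of Eq.~\eqref{weak}.

We turn to {\it fermionization} of bosons in one dimension, with $v=x^2/2$ and $\hbar=\lambda=1$. Consider a sequence of interactions such that
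\be
\int_{-1}^1w\to\infty,\qquad \int_{-1}^1x^2w\to0,\qquad \sup_{|x|\ge\epsilon}w\to0\ \ \text{for each }\epsilon>0 .
\label{TGlimit}
\ee
For Eq.~\eqref{wdip} this is the regime $l_\perp\to0$, $d^2/l_\perp^2\to\infty$, $d^2|\ln l_\perp|\to0$. With $\psi_j$ the oscillator eigenfunctions, we show that for every $k\ge2$
\be
E,\ E_k,\ E_*\ \to\ \frac{N^2}{2},\qquad
n,\ n_k,\ n_*\ \to\ n_{\rm TG}=\sum_{j=0}^{N-1}\psi_j^2\quad\text{in }L^1 ,
\label{TG}
\ee
where $n$ is the exact density. The bosonic functional thus reproduces all the shell oscillations, although it contains no fermionic orbitals. KS-SCP instead gives $E_1\to N/2$. Indeed, the co-motion functions of the condensate density $N\psi_0^2$ keep the particles a positive distance apart, so its SCP energy tends to zero.

The modulus of the Slater determinant of $\psi_0,\dots,\psi_{N-1}$ gives $E\le N^2/2+o(1)$. Now take any sequence $p$ whose energies $T_2[p]+\av U_p$ are at most $N^2/2+o(1)$. This covers the approximate minimizers of all our functionals and the exact ground states. The second moments are bounded, so along a subsequence $p$ converges weakly and the energies converge to some $\bar E$. Dropping $W\ge0$, we find that the limit satisfies
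\be
\frac12\Big\langle\sum_ix_i^2+\nabla\!\cdot b-|b|^2\Big\rangle\le\bar E\le\frac{N^2}{2}
\label{TGineq}
\ee
for all drifts made of compactly supported pair terms.

Let $q$ be the distribution of $x_{12}$. The drifts $b_1=g(x_{12})$ bound $\sqrt q$ in $H^1(\mathbb R)$, so $q$ converges locally uniformly. Because $\int wq$ stays bounded, Eq.~\eqref{TGlimit} forces $q(0)=0$ in the limit. Hardy's inequality then gives $\av{x_{12}^{-2}}<\infty$. By smooth cutoffs and dominated convergence, Eq.~\eqref{TGineq} extends to pair terms $g(x,y)$ that are $C^1$ for $x\ne y$ and satisfy $g^2+|\partial_xg|\le C[1+x^2+y^2+(x-y)^{-2}]$.

Choose $b_i=x_i-\sum_{j\ne i}1/x_{ij}$. The three-particle terms of $|b|^2$ cancel within each triple, and the left side of Eq.~\eqref{TGineq} equals $N^2/2$. This proves the convergence of the energies. It also shows that this $b$ maximizes the left side, so that
\be
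\av{\nabla\!\cdot g-2b\cdot g}=0
\label{stat}
\ee
for every drift $g$ of the extended class.

Such identities normally form an open hierarchy, but four of them close on the density. With sums over distinct indices, introduce the finite measures
\be
\alpha=\Big\langle\sum_{i,j}\frac{\delta(x-x_i)}{x_{ij}}\Big\rangle,\qquad
\beta=\Big\langle\sum_{i,j}\frac{\delta(x-x_i)}{x_{ij}^2}\Big\rangle,\qquad
\gamma=\Big\langle\sum_{i,j,l}\frac{\delta(x-x_i)}{x_{ij}x_{il}}\Big\rangle .
\ee
Let $\varphi$ be a smooth test function, $\varphi_i=\varphi(x_i)$, and let $\bar n$ be the limiting density. Equation \eqref{stat} gives, in the sense of distributions,
\begin{align}
g_i&=\varphi_i: & \bar n'+2x\bar n&=2\alpha,\label{l1}\\
g_i&=\textstyle\sum_{j\ne i}\varphi_i/x_{ij}: & \alpha'+2x\alpha&=\beta+2\gamma,\label{l2}\\
g_i&=\textstyle\sum_{j\ne i}\varphi_j/x_{ji}: & \gamma-\beta&=2x\alpha-2(N-1)\bar n,\label{l3}\\
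g_i&=\textstyle\sum_{j\ne i}(\varphi_i-\varphi_j)/x_{ij}^2: & \beta'&=-2\alpha.\label{l4}
\end{align}
The first two follow by direct substitution. The third uses $x_j/x_{ij}=x_i/x_{ij}-1$ and $(x_{ij}^{-1}-x_{il}^{-1})/x_{jl}=1/(x_{ij}x_{il})$. In the fourth, the terms $(\varphi_i-\varphi_j)/x_{ij}^3$ cancel between $\nabla\!\cdot g$ and $2b\cdot g$. Symmetrizing the rest in $i$ and $j$ leaves
\be
\nabla\!\cdot g-2b\cdot g=\sum_{i,j}\Big[\frac{\varphi'(x_i)}{x_{ij}^2}-\frac{2\varphi_i}{x_{ij}}\Big]
-\sum_{i,j,l}\frac{\varphi_i-\varphi_j}{x_{ij}x_{il}x_{jl}} .
\ee
The last sum vanishes on adding the cyclic permutations of each triple.

Equations \eqref{l1}--\eqref{l3} give $6\beta=\bar n''+(8N-6-4x^2)\bar n$. Equation \eqref{l4} then becomes
\be
\bar n'''+4(2N-x^2)\,\bar n'+4x\,\bar n=0 .
\ee
This equation is known for trapped free fermions and Gaussian random matrices \cite{LM}. Here it holds for any limit of minimizers, whether or not it comes from a wave function. The Fourier transform $\hat n(t)$ of $\bar n$ is $C^2$ and satisfies $\hat n''+(3/t)\hat n'+(2N-t^2/4)\hat n=0$. The exponents at $t=0$ are $0$ and $-2$, so there is only one continuous solution with $\hat n(0)=N$. By Eq.~\eqref{square}, the Slater determinant also satisfies Eq.~\eqref{TGineq}, and it has $\av{x_{12}^{-2}}<\infty$. Its density therefore solves the same equation, and $\bar n=n_{\rm TG}$. Finally, the bound on $T_1$ keeps the square roots of the densities bounded in $H^1$. Together with tightness, this turns weak convergence into $L^1$ convergence and proves Eq.~\eqref{TG}.

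The same cutoff argument applies to the Calogero interaction $w=\nu(\nu-1)/x^2$, $\nu>1$. The drift $b_i=x_i-\nu\sum_{j\ne i}1/x_{ij}$ makes $e_b$ equal to the known ground-state energy $\frac N2[1+\nu(N-1)]$ \cite{Cal}. For this long-range model $E_*=E$ at every coupling and for both statistics.

We come finally to the {\it crystal}, setting $\lambda=1$ and letting $\hbar\to0$. For $w=d^2/r^3$ in a harmonic trap this is equivalent, by scaling, to $d\to\infty$ with $\hbar\propto d^{-4/5}$. Let $\Ecl=\min U$. We assume that all minimizers arise from one configuration $a$ with distinct sites, by relabelling and by orthogonal symmetries of $U$, and that $U$ is smooth near $a$. Let $A\ge0$ be the square root of the Hessian of $U$ at $a$. We treat two cases. A {\it pinned} crystal has $A>0$, in any dimension. A {\it rotating} crystal has $D=2$, a rotation-invariant $U$, no site at the origin, and rotation as its only zero mode.

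Let $k\ge2$ be such that two minimizers sharing $k$ sites differ only in their labels. Any $k\ge2$ qualifies if the minimizer is unique up to labels, or is a regular polygon in an isotropic Q2D trap. Densities are averaged over the spatial symmetries of $U$, which by convexity does not raise the energy. For both statistics, Appendix B shows that
\be
E,\ E_k=\Ecl+\frac\hbar2\tr A+o(\hbar),\qquad \int|n_k-n|\to0 .
\label{crystal}
\ee
The second statement fixes the shape of each peak on its own width $\sqrt\hbar$. Appendix D proves the rate
\be
0\le E-E_k\le C\hbar^{(k+1)/2}
\label{rate}
\ee
for pinned crystals of either statistics, and for rotating bosonic crystals when $k\ge3$. For rotating fermionic crystals and $k\ge3$ it gives the bound $C\hbar^2$.

A sharp comparison with KS-SCP is possible for the Q1D chain. Let $v=\omega^2x^2/2$, and let $w$ be smooth for $x>0$ with $w>0$, $w'<0$, $w''>0$ and $w(0)=w(0^+)\le\infty$. Then $U$ is strictly convex for ordered positions, and separating coincident particles lowers it at first order. The crystal is thus pinned and unique up to labels. Appendix C shows that {\it Eq.~\eqref{crystal} also holds for the three-variable functional} $F_*$, whereas for both statistics
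\be
E_1=\Ecl+\frac{N\hbar\omega}{2}+o(\hbar).
\label{SCPchain}
\ee
The KS-SCP peaks tend to Gaussians of variance $\hbar/2\omega$, independently of the interaction. The exact variances are $\hbar(A^{-1})_{ii}/2$. These are strictly smaller, because every mode except the center of mass has a frequency above $\omega$. KS-SCP therefore places the peaks correctly, but $\int|n_1-n|$ tends to a positive limit.

Adding the fixed-density zero-point functional does not cure the energy, even for $N=2$. With $f=f_2(x)$, the added term is \cite{ZPE,Gro}
\be
\frac\hbar4\int dx\,n(x)\sqrt{w''(|x-f|)\Big[\frac{n(x)}{n(f)}+\frac{n(f)}{n(x)}\Big]}\ \ge\ \frac\hbar2\av{\sqrt{2w''}}_{\rm SCP}.
\ee
If the total energy tends to $\Ecl$, the SCP state concentrates at $a$. There $2w''=\omega_2^2-\omega^2$, with $\omega_2$ the stretching frequency. By Eq.~\eqref{SCPchain}, the coefficient of $\hbar$ in the corrected energy is at least $\omega+\frac12\sqrt{\omega_2^2-\omega^2}$, which exceeds the exact value $\frac12(\omega+\omega_2)$. This is consistent with the overshoot reported in Ref.~\cite{Gro}.

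\vspace{0.3cm}
\noindent{\it Conclusions -- }Bounding the kinetic energy with few-particle drifts turns KS-SCP into the first of a sequence of convex lower-bound functionals. In Q1D, the single functional $F_*$ is exact through first order in the interaction, in the TG limit, and through zero-point order in the crystal. In the last two regimes it also gives the exact density. For bosons, each further level gains one power of $\lambda$ at weak coupling and one power of $\sqrt\hbar$ in the crystal.

These results have limits. Our estimates are not uniform in $N$, and for fermions at weak coupling we have not gone beyond an $O(\lambda^2)$ error. The functional $F_*$ costs more than KS-SCP, and for $D\ge2$ the functionals $F_k$ still involve an $N$-body transport problem. Their numerical accuracy between the three regimes remains to be tested.

\vspace{0.3cm}
\noindent{\it Appendix A: Trial states and local drifts -- }Near the component of the minimizing set that contains $a$, write $R=O_\theta(a+y)$. Here $O_\theta$ rotates all particles, and $y$ is orthogonal to the rotational zero mode $\tau$. For a pinned crystal, all angles and $\tau$ are zero. We call the region $|y|<y_0$ a {\it tube}, with $y_0$ small and fixed. Constructions are carried to the finitely many other components by symmetry. In a tube $U=\Ecl+\frac12|Ay|^2+O(|y|^3)$ and $|Ay|\ge c|y|$. Outside the tubes $U\ge\Ecl+c(y_0)$.

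We first recall the WKB recursion \cite{WKB}. Give $y$ weight 1 and $\hbar$ weight 2, and put $Y=|y|+\sqrt\hbar$. On functions of $y$, the Laplacian has smooth coefficients and its principal part is Euclidean at $y=0$. Start from $S=\frac12y\cdot Ay$. Adding a polynomial $s$ of weight $m\ge3$ changes $e_{\nabla S}$ by $\frac\hbar2\nabla_y^2s-Ay\cdot\nabla_ys$, plus terms of higher weight. The operator $Ay\cdot\nabla_y$ is invertible on homogeneous polynomials of positive degree, and $\nabla_y^2$ lowers the degree. All $y$-dependent terms of weight $m$ can thus be removed. Doing so for $m=3,\dots,k$ gives
\be
e_{\nabla S}=\mathcal E+O(Y^{k+1}),\qquad \mathcal E=\Ecl+\tfrac\hbar2\tr A+O(\hbar^2),
\label{wkb}
\ee
with $\mathcal E$ independent of $R$.

For a real cutoff $\chi$, the unnormalized energy of $\chi e^{-S/\hbar}$ is $\int(\chi^2e_{\nabla S}+\frac{\hbar^2}{2}|\nabla\chi|^2)e^{-2S/\hbar}$. Take $\chi(y)$ supported in the tube and equal to one near $y=0$. The weight has Gaussian bounds of width $\sqrt\hbar$, so
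\be
E\le\mathcal E+C\hbar^{(k+1)/2}
\label{upper}
\ee
for bosons, whose ground state is the unrestricted one. For pinned fermions the permuted copies have disjoint supports, and antisymmetrization gives the same bound. For rotating fermions we make the copies disjoint with a fixed narrow cutoff in $\theta$, which adds $O(\hbar^2)$.

Next we build drifts. Let $\theta_i=\arg\rv_i-\arg a_i$ in the rotating case, and put $z^{(i)}=O_{-\theta_i}R-a$. The component $z^{(i)}_j$ depends only on $\rv_i$ and $\rv_j$. We have $z^{(i)}=\Pi_iy+O(|y|^2)$, where $\Pi_i$ projects along $\tau$ onto the vectors whose $i$th component is radial. Thus $z^{(i)}$ can replace $y$ as a coordinate, $|z^{(i)}|$ is comparable to $|y|$, and $Az^{(i)}=Ay+O(|y|^2)$. In the pinned case $z^{(i)}=y$ and $\Pi_i=1$. A {\it local drift} has the form $b_i=O_{\theta_i}B_i(z^{(i)})$, where each term of $B_i$ involves at most $k-1$ components other than the $i$th.

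A local drift extends to a drift of level $k$ as follows. Assign to each term exactly $k$ particles, including $i$ and those it depends on, and average the terms over relabellings. The projections of the minimizing components onto $k$ given particles are points or rotation orbits, so any two are equal or disjoint. Cut off each term outside a small fixed neighborhood of its projection, and sum over components. By the choice of $k$, two components have the same projection exactly when they differ by a permutation of the other $N-k$ labels. These $(N-k)!$ components are distinct, since a rotation that fixes a nonzero site is trivial. They carry the same averaged term, so we divide the sum by $(N-k)!$.

For small $y_0$, the resulting drift equals the permutation average of the local drift in the tubes. By concavity, lower bounds on $e_b$ in the tubes are preserved, whether they are uniform or averaged over a symmetric $P$. Outside the tubes, $|b|$ and $|\nabla\!\cdot b|$ are bounded by fixed multiples of the supremum norms and $C^1$ norms of the terms, respectively.

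\vspace{0.3cm}
\noindent{\it Appendix B: Crystal densities -- }Take symmetry-averaged distributions with $T_k[P]+\av U_P\le E+o(\hbar)$. These include the approximate minimizers and the exact ground states of either statistics. Since $T_k\ge0$, Appendix A gives $\av{U-\Ecl}=O(\hbar)$. The mass outside the tubes is therefore $O(\hbar)$, and $\eta=y/\sqrt\hbar$ has bounded second moments in each tube. Along a subsequence, its conditional law converges to a probability measure $\mu$, and $(T_k+\av U-\Ecl)/\hbar$ converges to some $\bar e\le\frac12\tr A$.

Use the local drift $b_i=\sqrt\hbar\,O_{\theta_i}g_i(z^{(i)}/\sqrt\hbar)$, where $g_i$ is a sum of bounded pair terms with bounded derivatives, and put $G_i(\eta)=g_i(\Pi_i\eta)$. Then $|b|^2/\hbar\to|G|^2$ and $\nabla\!\cdot b\to\nabla\!\cdot G$, boundedly and locally uniformly in $\eta$. The region outside the tubes contributes $O(\hbar^2)$ to Eq.~\eqref{Tk}. Fatou's lemma for $U$ gives
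\be
\av{|A\eta|^2+\nabla\!\cdot G-|G|^2}_\mu\le2\bar e\le\tr A .
\label{osc}
\ee
Since $\mu$ has finite second moments, truncation extends this to fields with linear terms.

The field $G=A\eta$ is allowed, because $A\Pi_i=A$, and it makes the left side equal to $\tr A$. This proves the energy statement in Eq.~\eqref{crystal}. It also shows that $A\eta$ is a maximizer, so $\av{\nabla\!\cdot G-2A\eta\cdot G}_\mu=0$ for all allowed $G$.

Let $\xi$ be a unit displacement of one site, radial in the rotating case and arbitrary otherwise. Then $\xi\perp\tau$ and $\xi\cdot\Pi_i\eta=\xi\cdot\eta$. With the inverse taken on $\tau^\perp$, the field $G=\varphi(\xi\cdot\eta)\,(2A)^{-1}\xi$ consists of pair terms. It gives
\be
\sigma_\xi^2\av{\varphi'(\xi\cdot\eta)}_\mu=\av{(\xi\cdot\eta)\,\varphi(\xi\cdot\eta)}_\mu,\qquad \sigma_\xi^2=\xi\cdot(2A)^{-1}\xi .
\label{stein}
\ee
This is Stein's identity \cite{Ste}: the law $q$ of $\xi\cdot\eta$ solves $\sigma_\xi^2q'+xq=0$, so it is the centered Gaussian of variance $\sigma_\xi^2$.

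These laws determine the weak limit of each rescaled density peak, or of each radial profile in the rotating case. The limit is the same for all the sequences considered. The bound $T_1\le T_k=O(\hbar)$ keeps the square roots of the rescaled profiles locally bounded in $H^1$. With tightness, this gives convergence in $L^1$ and completes the proof of Eq.~\eqref{crystal}.

\vspace{0.3cm}
\noindent{\it Appendix C: The Q1D chain -- }Order the sites as $a_1<\dots<a_N$, so that
\be
\eta\cdot A^2\eta=\omega^2|\eta|^2+\sum_{i<j}w''(a_j-a_i)(\eta_i-\eta_j)^2 .
\label{hess}
\ee
Let $\tilde w$ be the maximum of zero and of the tangents to $w$ at the distances $a_j-a_i$. The difference $w-\tilde w$ is nonnegative and is bounded away from zero near $x=0$. At each $a_j-a_i$ it has a double zero with second derivative $w''$. Replacing $w$ by $\tilde w$ leaves the value and gradient of $U$ at $a$ unchanged. By convexity, the modified $U$ is at least $\Ecl+\frac12\omega^2|R-a|^2$ for ordered $R$. Equation \eqref{closure} therefore implies
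\be
\av U_p-\Ecl\ \ge\ \frac{\omega^2}{2}\av{|R-a|^2}_{\rm SCP}+\Big\langle\sum_{i<j}(w-\tilde w)(|x_{ij}|)\Big\rangle_p ,
\label{split}
\ee
where the first average is over the ordered positions of an SCP state for $\tilde w$ with the same density as $p$.

Suppose that $T_2[p]+\av U_p\le E+o(\hbar)$. Both terms on the right of Eq.~\eqref{split} are then $O(\hbar)$. By the first, the density rescaled around $a_i$ converges along a subsequence to a probability measure $\mu_i$ with finite second moment. No mass is lost, so the rescaled pair and triple densities also converge, to measures $\mu_{ij}$ and $\mu_{ijl}$. By the second term, those with a repeated index vanish. In particular, the first marginals of the $\mu_{ij}$, $j\ne i$, add up to $(N-1)\mu_i$.

We must check that these measures are individually consistent. Finiteness of $T_2[p]$ requires $\av{b_1^2}_p\ge0$, since otherwise scaling $b_1$ would make Eq.~\eqref{Tk} infinite. Take $b_1=f(x_1)[h_0+\sum_{m>1}h(x_m)]$ with $h_0$ constant. Let $f$ be supported near $a_i$, and let $h$ have a bounded profile $h_j(\eta_j)$ near each other site. In the limit,
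\be
h_0^2\int f^2d\mu_i+\sum_{j}\int f^2(2h_0h_j+h_j^2)\,d\mu_{ij}+\sum_{j\ne l}\int f^2h_jh_l\,d\mu_{ijl}\ \ge\ 0 .
\ee
Choosing $h_0=1$, $h_l=-1$ and all other $h_j=0$ gives $\int f^2d\mu_i\ge\int f^2d\mu_{il}$. The sum of these inequalities over $l\ne i$ is an equality, so each one is. This choice is thus a null vector of a nonnegative quadratic form, and it is orthogonal to every other vector. Pairing it with a single $h_j$, $j\ne l$, gives $\int f^2h_j\,d\mu_{ij}=\int f^2h_j\,d\mu_{ijl}$. Hence $\mu_i$ is a marginal of $\mu_{ij}$, and $\mu_{ij}$ is a marginal of $\mu_{ijl}$.

Now use drifts with pair terms $\sqrt\hbar\,g_{ij}(\eta_i,\eta_j)$, cut off to neighborhoods of $(a_i,a_j)$, and apply Fatou's lemma to each term of Eq.~\eqref{split}. By Eq.~\eqref{hess} and consistency, we obtain Eq.~\eqref{osc} with all averages computed from these marginals. The steps leading from Eq.~\eqref{osc} to Eq.~\eqref{stein} involve at most three sites per term, so they apply unchanged. This proves Eq.~\eqref{crystal} for $F_*$.

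For KS-SCP, Eq.~\eqref{split} holds for every $P$. Together with $T_s\ge T_1$ and lower semicontinuity, it gives
\be
\liminf_{\hbar\to0}\frac{E_1-\Ecl}{\hbar}\ \ge\ \sum_i\frac12\int\Big[|(\sqrt{\mu_i})'|^2+\omega^2\eta^2\mu_i\Big]d\eta\ \ge\ \frac{N\omega}{2}.
\ee
For the opposite bound, translate the crystal rigidly by a Gaussian amount of variance $\hbar/2\omega$, cut off smoothly so that the peaks do not overlap. The interaction energy is unchanged. For either statistics, the trap and $T_s$ each add $N\hbar\omega/4+o(\hbar)$. This proves Eq.~\eqref{SCPchain}. Equality then forces each $\mu_i$ to be the ground-state density of the bare oscillator.

\vspace{0.3cm}
\noindent{\it Appendix D: Higher orders -- }By Eq.~\eqref{local} and the upper bounds of Appendix A, it suffices to find a drift of level $k$ with $e_b\ge\mathcal E-C\hbar^{(k+1)/2}$ {\it everywhere}. Write $z$ for $z^{(i)}$. Taylor expansion of the WKB drift gives
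\be
O_{-\theta_i}\nabla_iS=(Az)_i+Q_i(z)+O(|z|^k),
\ee
where $Q_i=O(|z|^2+\hbar)$ is a polynomial of degree at most $k-1$. Dropping the remainder leaves a local drift that still satisfies Eq.~\eqref{wkb}. We damp its linear part to control the error $O(Y^{k+1})$, and we switch it off slowly on a logarithmic scale.

Given $\kappa,\epsilon_0>0$ and $\epsilon\le\epsilon_0e^{-2/\kappa}$, choose a smooth function $0\le\chi\le1$ that equals one on $[0,\epsilon]$, vanishes beyond $\epsilon_0$, and has $|t\chi'(t)|\le\kappa$. Put $\hat z_j=\chi(|z_j|)z_j$ and
\be
b_i=O_{\theta_i}\big[(1-s_i)(A\hat z)_i+Q_i(\hat z)\big],\qquad
\zeta_j=\frac{(|z_j|^2+\hbar)^{(k-1)/2}}{\epsilon^{k-1}+(|z_j|^2+\hbar)^{(k-1)/2}} .
\ee
Here $s_i=N^{-1}\sum_j\zeta_j$ if $k\ge3$, and $s_i=\zeta_i$ if $k=2$ and the crystal is pinned. In both cases $b$ is a local drift. Below, only the constants written $C_\epsilon$ depend on $\epsilon$. We have $0\le s_i\le\min\{1,C(Y/\epsilon)^{k-1}\}$, $|\nabla s_i|\le C_\epsilon Y^{k-2}$, and
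\be
\sum_is_i|(Ay)_i|^2\ \ge\ c|y|^2\min\{|y|/\epsilon,1\}^{k-1}.
\label{gain}
\ee
For $k\ge3$, Eq.~\eqref{gain} holds because $\max_j|z_j|\ge c|y|$. For $k=2$, some $i$ has $y_i\cdot(Ay)_i\ge c|y|^2$, so both $|y_i|$ and $|(Ay)_i|$ are comparable to $|y|$. We now check three regions.

First let $|y|\le c_1\epsilon$, with $c_1$ fixed so that $\hat z=z$. The damping raises $-\frac12|b_i|^2$ by at least
\be
s_i\Big[\tfrac12|(Az)_i|^2-|(Az)_i||Q_i|\Big]\ \ge\ s_i\Big[\tfrac18|(Ay)_i|^2-CY^4\Big],
\ee
and it changes $\nabla\!\cdot b$ by at most $C_\epsilon Y^{k-1}$. Equations \eqref{wkb} and \eqref{gain} give
\be
e_b-\mathcal E\ \ge\ \epsilon^{1-k}\big(c|y|^{k+1}-CY^{k+3}\big)-CY^{k+1}-C_\epsilon\hbar Y^{k-1}.
\ee
For small $\epsilon$, the right side is at least $|y|^{k+1}-C_\epsilon\hbar|y|^{k-1}-C_\epsilon\hbar^{(k+1)/2}$. By Young's inequality this is at least $-C_\epsilon\hbar^{(k+1)/2}$.

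Next let $c_1\epsilon\le|y|<y_0$. For $t\le C|y|$ we have $t|\chi(t)-\chi(|y|)|\le\kappa t|\ln(t/|y|)|\le C\kappa|y|$. Hence $\hat z=\chi(|y|)z+O(\kappa|y|)$ and
\be
|b_i|\le(1-s_i)|(Ay)_i|+C(\kappa|y|+|y|^2+\hbar).
\ee
With Eq.~\eqref{gain}, this gives $e_b-\Ecl\ge(c-C\kappa-Cy_0)|y|^2-C_\epsilon\hbar$.

Finally, outside the tubes the extended drift has $|b|\le C(\epsilon_0+\hbar)$ and $|\nabla\!\cdot b|\le C_\epsilon$. There $e_b-\Ecl\ge c(y_0)-C\epsilon_0^2-C_\epsilon\hbar$.

Choose $\kappa$ and $y_0$ small, then $\epsilon_0$, and then $\epsilon$, all independently of $\hbar$. For small $\hbar$ we have $e_b\ge\mathcal E$ in the last two regions. Thus $E_k\ge\mathcal E-C\hbar^{(k+1)/2}$, which proves Eq.~\eqref{rate} and the bound stated for rotating fermions.

\end{document}
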